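\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Thermal Correlators in the $W_N$ Minimal Model at Large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the thermal two-point functions of the basic primaries of the $W_N$ minimal model on a circle, in the 't Hooft limit, at every temperature $T$ and every coupling $0<\lambda<1$. The known $(N-1)$-fold screening integral, summed over all primaries, is first reduced to a coefficient of the characteristic polynomial of an explicit matrix. At large $N$ the retarded function then splits into a left-moving and a right-moving factor, each given by quadratures of a theta function. The Lorentzian correlator decays exponentially at all temperatures. Its decay rate is asymptotic to $2\pi T/\lambda$ at low temperature and to $\pi T(1-\lambda^2)$ at high temperature, where it is smaller than the rate predicted by the BTZ black hole.
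\end{abstract}

\tableofcontents

\section{Introduction}

A black hole in AdS shows up in the boundary theory through the relaxation of thermal correlators \cite{Maldacena}. For the BTZ black hole at temperature $T$, the two-point function of a scalar of dimension $\Delta$ falls off as $e^{-2\pi T\Delta t}$ \cite{BSS}. On a spatial circle such a decay can last forever only at infinite central charge, and it is hard to exhibit directly in a CFT. The $W_N$ minimal model is a natural place to try. It is rational for every rank $N$ and level $k$, and its 't Hooft limit, $N\to\infty$ with $\lambda=N/(N+k)$ fixed, is conjectured to be dual to higher spin gravity in $AdS_3$ \cite{GG}.

Chang and Yin \cite{CY} obtained the exact torus two-point function of the basic primary $(\bff,0)$, extending the Virasoro result of \cite{JN}. Their answer is a sum, over all primaries, of squares of $(N-1)$-fold contour integrals. They asked for its large $N$ limit, and in particular whether it decays exponentially in Lorentzian time. The difficulty is that at any finite temperature the sum receives contributions from exponentially many primaries, whose Young diagrams grow with $N$. The large $N$ factorization of sphere correlators \cite{CY,CY2,JY} concerns diagrams with finitely many boxes and does not reach these states.

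Later work has approached the question from several sides. The partition function was studied at $\lambda\to0$ in \cite{Banerjee}, using the continuous orbifold of \cite{GS}, and the light primaries were counted with free fermions in \cite{GGR}. Scalar correlators were matched with higher spin black holes in \cite{KP,GJP}, at asymptotically high temperature, where the circle effectively decompactifies. Thermal correlators of free singlet models were examined in \cite{Amado}, and an exact holographic description of sphere correlators was proposed in \cite{GZ}. As far as we know, the thermal correlator at finite $T$ and $\lambda$ has not been found. We find it here, for both $\phi=(\bff,0)$ and $\widetilde\phi=(0,\bff)$. The circle has unit circumference and $\beta=1/T$. There are three results.

\medskip
1. At finite $N$ and $k$, the screening integrals and the sum over primaries can be done together. Up to the correlator of one free boson, each Fourier coefficient of the torus two-point function is the $N$-th elementary symmetric polynomial in the eigenvalues of an explicit matrix, averaged over two angles. The matrix has size $N+k+1$ for $\phi$ and $N+k$ for $\widetilde\phi$. This is equation (\ref{exact}).

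\medskip
2. The 't Hooft limit exists at every temperature. At frequency $\omega$ and angular momentum $J$ the retarded functions are
\begin{equation}\label{intro}
G_R(\omega,J)=c(\pm\lambda)\left[f\Big({\omega\over4\pi}+{J\over2}\Big)\,f\Big({\omega\over4\pi}-{J\over2}\Big)\right]^{\pm1},
\end{equation}
with the upper sign for $\phi$ and the lower sign for $\widetilde\phi$. Here $c$ is the constant (\ref{cdef}), and $f$ is given in (\ref{nF})--(\ref{fdef}). The formula reduces to the global $AdS_3$ propagator as $T\to0$, and to the BTZ propagator as $T\to\infty$ with $\omega/T$ and $J/T$ fixed.

\medskip
3. The limiting Lorentzian correlator decays exponentially for all $T>0$ and $0<\lambda<1$. In a region that contains all sufficiently high temperatures, and all $T\ge1$ when $\lambda\geq1/6$, we find the rate exactly. It is the same for both operators and all $J$, it is less than $2\pi T$, and it is set by singularities that are not poles. Outside this region the rate is at least $2\pi T$. In the two extremes it behaves as
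\begin{equation}\label{introrate}
\gamma_J\simeq \pi T(1-\lambda^2)\quad(T\to\infty),\qquad\quad \gamma_J\simeq{2\pi T\over\lambda}\quad(T\to0).
\end{equation}
The high temperature value lies below both BTZ rates $2\pi T(1\pm\lambda)$. So the model does thermalize, but the BTZ black hole does not govern its late time behavior, however high the temperature.

\medskip
We take the Coulomb gas formula of \cite{CY} as given and derive everything else from it. The limit $N\to\infty$ is always taken first, at fixed temperature and time.

Section 2 fixes notation. Section 3 derives the determinant formula, section 4 takes its 't Hooft limit, and section 5 treats the decay in real time. Section 6 concludes. Two technical steps are placed in appendices.

\section{Definitions and conventions}

We consider the diagonal coset model $SU(N)_k\times SU(N)_1/SU(N)_{k+1}$ with $N\geq2$, $k\geq1$, and write $p=N+k$, $p'=p+1$. To treat the two basic primaries together, set $(r,r')=(p,p')$ for $\cO=\phi$ and $(r,r')=(p',p)$ for $\cO=\widetilde\phi$. Define
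\begin{equation}
\kappa={r'\over r}=1+\epsilon,\qquad \epsilon=\pm{1\over r}.
\end{equation}
The scaling dimension of $\cO$ is $\Delta=1+N\epsilon-\kappa/N$, which tends to $1\pm\lambda$. Note that $|\epsilon|\le1/3$ and $N|\epsilon|<1$.

We write shifted highest weights in an orthonormal basis $e_1,\dots,e_N$. A primary is then a class $[l,m]$ of pairs $l,m\in\bZ^N$, with the $l_i$ distinct modulo $r$ and the $m_i$ distinct modulo $r'$. Let $Q$ be the root lattice and $\widehat W_r=S_N\ltimes rQ$. The equivalences are
\begin{enumerate}
\item[(i)] the action of $\widehat W_r$ on $l$ and of $\widehat W_{r'}$ on $m$;
\item[(ii)] the field identification $(l,m)\sim(l+re_1,m+r'e_1)$;
\item[(iii)] shifts of $l$ or of $m$ by $(1,\dots,1)$.
\end{enumerate}

The torus has coordinate $z=x+is$, with $z\sim z+1\sim z+i\beta$. Let $q=e^{-2\pi\beta}$ and $\tilde q=e^{-2\pi/\beta}$. We use
\begin{equation}\label{Eprod}
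\begin{aligned}
E(z)={\theta_1(z|i\beta)\over\theta_1'(0|i\beta)}
&={\sin\pi z\over\pi}\prod_{n\ge1}{(1-q^ne^{2\pi iz})(1-q^ne^{-2\pi iz})\over(1-q^n)^2}\\
&={\beta\over\pi}e^{-\pi z^2/\beta}\sinh{\pi z\over\beta}\prod_{n\ge1}{(1-\tilde q^ne^{2\pi z/\beta})(1-\tilde q^ne^{-2\pi z/\beta})\over(1-\tilde q^n)^2},
\end{aligned}
\end{equation}
and the doubly periodic function $\cE(z)=e^{-2\pi s^2/\beta}|E(z)|^2$. Fractional powers of $E$ are continued from the interval $(0,1)$, on which $E>0$. The average over the torus is $\av_u=\beta^{-1}\int d^2u$.

The correlator $G(z)=\langle\cO(z)\overline\cO(0)\rangle_\beta$ is normalized by $G\simeq|z|^{-2\Delta}$ at short distance. Its Fourier modes are
\begin{equation}
G_J(s)=\int_0^1dx\,e^{-2\pi iJx}G(z),\qquad \widehat G(P)=\int_0^\beta ds\,e^{i\omega_ns}G_J(s),
\end{equation}
where $\omega_n=2\pi n/\beta$ and $P=(2\pi J,\omega_n)$. Integrals of non-integrable powers are defined by analytic continuation in the exponent. On the plane, $|z|^{-2-2\epsilon}$ has Fourier transform $c(\epsilon)|P|^{2\epsilon}$, with
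\begin{equation}\label{cdef}
c(\epsilon)=\pi\,4^{-\epsilon}{\Gamma(-\epsilon)\over\Gamma(1+\epsilon)}=-{\pi\over\epsilon}+O(1).
\end{equation}
The left- and right-moving frequencies are
\begin{equation}
\nu={\omega\over4\pi}+{J\over2},\qquad\bar\nu={\omega\over4\pi}-{J\over2}.
\end{equation}
Complex conjugation is denoted by a star, so $e^{2\pi i(\nu z-\bar\nu z^*)}=e^{2\pi iJx-\omega s}$.

We will repeatedly use the Matsubara summation formula. Let $R(\omega)$ be holomorphic off the real axis, with $R(\omega+i0)-R(\omega-i0)=i\rho(\omega)$. Two cases occur. In the first, $R$ has only simple poles, which lie on a real arithmetic progression avoiding $0$, and it is polynomially bounded away from them. A pole $w/(\omega_0-\omega)$ contributes $2\pi w\,\delta(\omega-\omega_0)$ to $\rho$. In the second, $R$ is polynomially bounded, has smooth boundary values, and $\rho(0)=0$. In both cases
\begin{equation}\label{Mats}
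{1\over\beta}\sum_nR(i\omega_n)e^{-i\omega_ns}=\int{d\omega\over2\pi}{\rho(\omega)\,e^{-\omega s}\over1-e^{-\beta\omega}},\qquad0<s<\beta,
\end{equation}
as distributions. Indeed, $R$ differs from a subtracted dispersion integral of $\rho$ by a polynomial. Polynomials contribute only at $s=0$, and $(\omega-i\omega_n)^{-1}$ are the Fourier coefficients of $e^{-\omega s}/(1-e^{-\beta\omega})$.

\section{Torus two-point function at finite $N$}

\subsection{The screening integral}

Our starting point is the result of sections 5.5 and 6.1 of \cite{CY}. In the present notation it says that, for $0<s<\beta$ and up to a factor independent of $z$,
\begin{equation}\label{CY}
G(z)\propto\sum_{[l,m]}{\sum_j}'C_j(l)\,\big|\cF_j^{l,m}(z)\big|^2,\qquad
C_j(l)=\prod_{i\ne j}{1\over\sin\pi\kappa(l_j-l_i)\,\sin\pi\kappa(l_j-l_i+1)} .
\end{equation}
The prime restricts $j$ to the channels allowed by the fusion rules, those for which no $l_i$ equals $l_j+1$ modulo $r$. The conformal blocks are
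\begin{equation}\label{block}
\cF_j^{l,m}(z)=E(z)^{\kappa/N}\sum_{\hat w\in\widehat W_{r'}}\sgn(\hat w)\,q^{\alpha^2/2\kappa}\int_0^1\prod_{i\ne j}dt_i\,\prod_{i=1}^NE(t_i)^{-\kappa}e^{2\pi i\alpha_it_i},
\end{equation}
where $\alpha$ is the traceless part of $\kappa l-\hat w(m)$ and $t_j=z-\sum_{i\neq j}t_i$. The alternating sum removes null states, as in Felder's construction \cite{Felder}.

The dictionary with \cite{CY} is as follows. The $t_i$ are the successive differences of positions along the chain formed by $\cO$, the $N-1$ screening operators, and $\overline\cO$. Each closed contour of \cite{CY} collapses to one turn around the spatial circle, times $1-e^{-2\pi i\kappa}$ and a phase common to all terms of the alternating sum. Up to constants, the structure constant factor $C_u^2L_u^{-2}$ of \cite{CY} is $\prod_{i\neq j}\sin\pi\kappa(l_j-l_i+1)/\sin\pi\kappa(l_j-l_i)$, and the contour normalization $|{\cal N}_u|^{-2}$ is $\prod_{i\neq j}\sin^{-2}\pi\kappa(l_j-l_i+1)$. Their product is $C_j$. The formula is written in \cite{CY} for $\phi$. The same construction with the other set of screening charges exchanges $p$ and $p'$ and gives the formula for $\widetilde\phi$.

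\subsection{A determinant formula}

Introduce two angles $y_1,y_2\in[0,1]$, and the $r'\times r'$ shift and clock matrices
\begin{equation}
U_{mm'}=e^{2\pi iy_1}\delta_{m',m+1},\qquad V_{mm'}=e^{2\pi i(y_2-m)/\kappa}\delta_{mm'},\qquad m,m'\in\bZ_{r'} .
\end{equation}
They are unitary and obey $UV=e^{-2\pi i/\kappa}VU$. Define the doubly periodic matrix
\begin{equation}\label{K}
K(z)=\sum_{d\in\bZ^2}g_d\,e^{2\pi i(d_1x+d_2s/\beta)}\,V^{d_2}U^{d_1},\qquad
g_d=\exp\Big[-{\pi\over2\kappa}\Big(\beta d_1^2+{d_2^2\over\beta}+2id_1d_2\Big)\Big],
\end{equation}
and set
\begin{equation}
M=K(0),\qquad M_P={1\over c(\epsilon)}\int d^2z\,e^{-2\pi iJx+i\omega_ns}\,\cE(z)^{-\kappa}K(z).
\end{equation}
Let $e_N(A)$ be the coefficient of $t^N$ in $\det(1+tA)$, and let $\langle\cdot\rangle_y$ be the average over the two angles. We will show that, for $z\ne0$ on the torus,
\begin{equation}\label{exact}
\boxed{\;G(z)=\cE(z)^{\kappa/N}\,{c(N\epsilon)\over\beta}\sum_Pe^{2\pi iJx-i\omega_ns}\,{\langle e_N(M_P)\rangle_y\over\langle e_N(M)\rangle_y}\;}
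\end{equation}
with the sum understood as a distribution.

In position space the right side is a sum of $N$-fold convolutions. It is therefore a torus version of the surface integrals of \cite{DF,FL}. Its single-valuedness is manifest. So is its covariance under $\beta\to1/\beta$, which exchanges $d_1$ with $d_2$: the pairs $(U,V)$ and $(V^T,U^T)$ have the same distribution up to conjugation.

\subsection{Derivation}

The idea is that the screening integrals form a convolution, which becomes a product in frequency space. The alternating sum then turns the product into a determinant.

\paragraph{A single boson.} For $l\in\bZ_r$ and $m\in\bZ_{r'}$ define
\begin{equation}
\Psi_{lm}(t)=E(t)^{-\kappa}\!\!\sum_{\alpha\in\kappa l-m+y_2+r'\bZ}\!\!q^{\alpha^2/2\kappa}e^{2\pi i\alpha(t+y_1)},\qquad
F_{lm}(\nu)=\int_0^1dt\,e^{-2\pi i\nu t}\Psi_{lm}(t).
\end{equation}
These functions are related to $K$ by
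\begin{equation}\label{Poisson}
\sum_{l\in\bZ_r}\Psi_{lm}(z)\Psi_{lm'}(z)^*=(2\kappa\beta)^{-1/2}\,\cE(z)^{-\kappa}K(z)_{mm'} .
\end{equation}
To see this, call the summation variables $\alpha,\alpha'$, and let $d_1=\alpha-\alpha'$, which is congruent to $m'-m$ modulo $r'$. At fixed $d_1$, the mean $\alpha_0=(\alpha+\alpha')/2$ runs over $y_2-m-d_1/2+\kappa\bZ$. Apart from $|E|^{-2\kappa}$, the summand is
\[
e^{-\pi\beta d_1^2/2\kappa+2\pi id_1(x+y_1)}\;e^{2\pi\kappa s^2/\beta}\;e^{-2\pi\beta(\alpha_0+\kappa s/\beta)^2/\kappa}.
\]
Poisson resummation in $\alpha_0$ gives (\ref{Poisson}). In particular $K(z)$ is Hermitian and nonnegative.

Put $\nu_l=\kappa(l+\frac12)+y_2$. The sets $\nu_l+\bZ$ are disjoint for distinct $l\in\bZ_r$. By (\ref{Eprod}), $\Psi_{lm}$ has a Fourier expansion with frequencies $\nu\in\nu_l+\bZ$ in the strip $0<\Im t<\beta$, and with frequencies $\nu\in\nu_{l-1}+\bZ$ in the strip $-\beta<\Im t<0$. Moving the contour to the real axis shows that the coefficients are $F_{lm}(\nu)$ in both cases. The quasi-periodicity of the theta functions gives $\Psi_{lm}(t+i\beta)=e^{i\delta}\Psi_{l+1,m}(t)$ for $0<\Re t<1$, with a real constant $\delta$. Comparing the two expansions, we obtain
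\begin{equation}\label{KMS}
F_{l+1,m}(\nu)=e^{-i\delta}q^\nu F_{lm}(\nu),\qquad\nu\in\nu_l+\bZ .
\end{equation}

\paragraph{Blocks as minors.} For subsets $L\subset\bZ_r$ and $I\subset\bZ_{r'}$ of size $N$, let $F_{LI}$ be the corresponding $N\times N$ submatrix. With $L=\{l_1,\dots,l_N\}$, define
\begin{equation}\label{X}
X(z)=\sum_{L,I}{\sum_j}'C_j(l)\,\Big|\sum_{\nu\in\nu_{l_j}+\bZ}e^{2\pi i\nu z}\det F_{LI}(\nu)\Big|^2 .
\end{equation}
This is (\ref{CY}) with $SU(N)$ weights replaced by $U(N)$ weights, which amounts to the familiar step of adding a free boson. The average over the two angles decouples the extra boson. Appendix A shows that
\begin{equation}\label{XG}
\langle X(z)\rangle_y\propto\cE(z)^{-\kappa/N}G(z).
\end{equation}

\paragraph{Summing over primaries.} Fix $J$, write $\widetilde F(\nu)=F(\nu^*)^*$, and consider the matrix
\begin{equation}
R(\omega)_{mm'}=\sum_{l\in\bZ_r}D_l(\nu)F_{lm}(\nu)\widetilde F_{lm'}(\bar\nu),\qquad
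D_l(\nu)=-{\sin\pi\kappa\over4\sin\pi(\nu-\nu_l)\sin\pi(\nu-\nu_{l-1})} .
\end{equation}
The product $F\widetilde F$ is entire and is bounded by a polynomial times $e^{2\pi|\Im\nu|}$. Hence $R$ is polynomially bounded away from its poles. For all but finitely many $y_2$ there is no pole at $\omega=0$, and we assume this.

Consider a frequency $\omega_0$ at which $\nu\in\nu_l+\bZ$. Only $D_l$ and $D_{l+1}$ are singular there, with
\[
D_l\simeq{1\over\omega_0-\omega},\qquad D_{l+1}\simeq-{1\over\omega_0-\omega}.
\]
Since $q^{\nu+\bar\nu}=e^{-\beta\omega}$, equation (\ref{KMS}) gives
\[
R_{mm'}\simeq{1-e^{-\beta\omega_0}\over\omega_0-\omega}\,F_{lm}(\nu)\widetilde F_{lm'}(\bar\nu).
\]
By (\ref{Mats}), the Matsubara sum of $R$ equals the $J$-th mode of (\ref{Poisson}) on $0<s<\beta$. The difference between $R(i\omega_n)$ and $(2\kappa\beta)^{-1/2}c(\epsilon)M_P$ is thus a polynomial in $n$. As $n\to+\infty$, both have the form ${\rm const}\cdot n^{2\epsilon}+o(1)$. For $R$ this follows from Watson's lemma at the endpoints of the integrals defining $F$ and $\widetilde F$, and for $M_P$ it is (\ref{largeP}). Because $0<|2\epsilon|<1$, the polynomial vanishes:
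\begin{equation}\label{RM}
R(i\omega_n)=(2\kappa\beta)^{-1/2}c(\epsilon)\,M_P\qquad\text{for all }n,\text{ including }n=0 .
\end{equation}

Next, the Cauchy--Binet formula gives
\begin{equation}
e_N(R(\omega))=\sum_{L,I}\prod_{l'\in L}D_{l'}(\nu)\,\det F_{LI}(\nu)\,\det\widetilde F_{LI}(\bar\nu).
\end{equation}
We examine this at the same point $\omega_0$. If $L$ contains both $l$ and $l+1$, the product of the $D$'s has a double pole. By (\ref{KMS}) each determinant then has two proportional rows, so the term is regular. These are exactly the channels forbidden by the fusion rules. The other singular terms come in pairs: a set $L$ that contains $l=l_j$ but not $l+1$, and the same set with $l$ replaced by $l+1$. For the remaining elements of $L$,
\[
\prod_{i\neq j}D_{l_i}(\nu)=\Big(-{\sin\pi\kappa\over4}\Big)^{N-1}C_j(l)\qquad\text{at }\omega=\omega_0 .
\]
Using (\ref{KMS}) again, each pair contributes
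\begin{equation}
\Big(-{\sin\pi\kappa\over4}\Big)^{N-1}\,{1-e^{-\beta\omega_0}\over\omega_0-\omega}\,C_j(l)\det F_{LI}(\nu)\det\widetilde F_{LI}(\bar\nu).
\end{equation}
By (\ref{Mats}), the Matsubara sum of $e_N(R)$ is a constant times the $J$-th mode of $X$. With (\ref{XG}) and (\ref{RM}), this proves (\ref{exact}) on $0<s<\beta$ up to a constant factor.

A convolution of distributions that are smooth away from the origin is again smooth away from the origin, so the identity extends to $s=0$, $x\ne0$. Finally, $e_N(M_P)\simeq|P|^{2N\epsilon}e_N(M)$ at large $P$ by (\ref{largeP}), while $\cE^{-\kappa/N}G\simeq|z|^{-2-2N\epsilon}$ at small $z$. Matching the two with (\ref{cdef}) fixes the constant and completes the derivation.

\section{The 't Hooft limit}

\subsection{The limiting correlator}

Define a Fermi--Dirac distribution on the torus, with fugacity $\zeta>0$ fixed by the coupling:
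\begin{equation}\label{nF}
n_F(u)={\zeta\,\cE(u)\over1+\zeta\,\cE(u)},\qquad\av_un_F(u)=\lambda .
\end{equation}
The average increases from 0 to 1 with $\zeta$, so $\zeta$ is unique. For real $\nu$ let
\begin{equation}\label{xi}
\xi(\nu)=\int_0^1da\;n_F(a+i\beta\nu)\,{\sinh2\pi\beta\nu\over\cosh2\pi\beta\nu-\cos2\pi a},
\end{equation}
and for $\nu$ off the real axis let
\begin{equation}\label{fdef}
f(\nu)=\lim_{\Lambda\to\infty}(4\pi\Lambda)^\lambda\exp\left[-{1\over2}\int_{-\Lambda}^\Lambda{\xi(\nu')\,d\nu'\over\nu'-\nu}\right].
\end{equation}
We will show that, away from $z=0$, $G$ converges to the distribution with Fourier coefficients
\begin{equation}\label{main}
\boxed{\;\widehat G(P)=c(\pm\lambda)\,\big[f(\nu)f(\bar\nu)\big]^{\pm1},\qquad\omega=i\omega_n\;}
\end{equation}
At $n=0$ the limit may be taken from either side of the real axis.

We first record some properties of these functions. The function $\xi$ is odd, and $|\xi|\le1$. At large $|\nu|$ it equals $\sgn(\nu)\int_0^1n_F\,da+O(e^{-2\pi\beta|\nu|})$, where the integral is periodic in $\nu$ with mean $\lambda$. Thus $\xi-\lambda\sgn$ has a bounded primitive. It follows that the limit (\ref{fdef}) exists and that
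\begin{equation}\label{fasym}
\log f(\nu)=\lambda\log(-4\pi i\nu)+o(1),\qquad\Im\nu\to+\infty .
\end{equation}

To continue $\xi$ to complex $\nu$, replace $\cE(a+i\beta\nu)$ by the entire function
\begin{equation}\label{Ecx}
\cE(a,\nu)=e^{-2\pi\beta\nu^2}E(a+i\beta\nu)E(a-i\beta\nu),
\end{equation}
which is even and has period 1 in each variable. The denominator in (\ref{xi}) equals $2\sin\pi(a+i\beta\nu)\sin\pi(a-i\beta\nu)$. It divides $\cE(a,\nu)$ and so causes no singularity. Define
\begin{equation}\label{eta}
\eta=\inf\big\{|\Im\nu|:\ 1+\zeta\,\cE(a,\nu)=0\ \text{ for some real }a\big\}.
\end{equation}
Since $\cE\geq0$ for real arguments, periodicity and compactness give $\eta>0$. Then $\xi$ is holomorphic for $|\Im\nu|<\eta$, and bounded on closed substrips.

The Cauchy integral for $\log f(\nu)-\log f(i)$ converges absolutely. Lowering its contour continues $\log f$ from the upper half plane to $\Im\nu>-\eta$. On each smaller closed half plane it obeys
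\begin{equation}\label{fbound}
|\log f(\nu)|\le C\log(2+|\nu|).
\end{equation}
The same is true for the continuation from the lower half plane. The two branches of $\log f$ differ by $-i\pi\xi$.

\subsection{Limit of the determinant}

Fix $P$ and write $M_P=M+\epsilon B$. Let $P_d=(2\pi d_1,-2\pi d_2/\beta)$. Appendix B shows that $B=\sum_db_dV^{d_2}U^{d_1}$, where the $b_d$ converge in absolute sum to $g_d|_{\kappa=1}\,\ell(P-P_d)$. Here $\ell(P)$ are the Fourier coefficients of a distribution that equals $-1/(\pi\cE)$ away from the origin, and $\ell(P)=\log|P|^2+o(1)$ at large $P$. In particular the norms of $M$ and $B$ stay bounded.

The first step is the trace argument familiar from Szeg\H o's limit theorem \cite{Szego}. The phase $e^{-2\pi i/\kappa}$ tends to 1, and $\tr V^{d_2}U^{d_1}=0$ unless $r'$ divides both $d_1$ and $d_2$. Therefore the normalized trace of any product of $M$'s and $B$'s tends to the torus average of the product of their symbols. The symbol is the function of $u=a+i\beta b$ obtained by taking the limit of the coefficients and setting $U=e^{2\pi ia}$, $V=e^{2\pi ib}$. The symbol of $K(z)$ is $K_0(u+z)$, where (\ref{Poisson}) at $r=r'=1$ gives
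\begin{equation}\label{K0}
K_0(u)=\sqrt{2\beta}\;\theta_1'(0|i\beta)^2\;\cE\Big(u+{1+i\beta\over2}\Big).
\end{equation}
Call the symbol of $B$ $B_0(u)$. By polynomial approximation, for any continuous $h$,
\begin{equation}\label{szego}
{1\over r'}\tr h(M)\to\av_uh(K_0),\qquad{1\over r'}\tr\big[h(M)B\big]\to\av_u\big[h(K_0)B_0\big].
\end{equation}

The second step is the equivalence of the canonical and grand canonical ensembles for free fermions. Let $\mu_i\geq0$ be the eigenvalues of $M$. Choose $\zeta_N$ so that the numbers $n_i=\zeta_N\mu_i/(1+\zeta_N\mu_i)$ add up to $N$. We have $K_0>0$ almost everywhere and $N/r'\to\lambda$. So (\ref{szego}) shows that $\zeta_N$ exists for large $N$ and tends to the solution $\zeta_0$ of $\av_u[\zeta_0K_0/(1+\zeta_0K_0)]=\lambda$. It also shows that $v=\sum_in_i(1-n_i)$ grows linearly with $N$. Now write
\begin{equation}\label{contour}
{\zeta_N^N\,e_N(M+\epsilon B)\over\det(1+\zeta_NM)}=\int_{-\pi}^\pi{d\theta\over2\pi}\,e^{-iN\theta}\,{\det\big(1+\zeta_Ne^{i\theta}(M+\epsilon B)\big)\over\det(1+\zeta_NM)} .
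\end{equation}
Hadamard's inequality in the eigenbasis of $M$ bounds the modulus of the integrand by
\begin{equation}
\prod_i\Big(|1-n_i+n_ie^{i\theta}|+C|\epsilon|\Big)\le\exp\big[Cr'|\epsilon|-v(1-\cos\theta)\big].
\end{equation}
Since $r'|\epsilon|\to1$, we can set $\theta=\vartheta/\sqrt v$ and use dominated convergence. At fixed $\vartheta$ the integrand is the product of
\[
e^{-iN\theta}\prod_i(1-n_i+n_ie^{i\theta})\qquad\text{and}\qquad
\det\Big(1+\epsilon\,{\zeta_Ne^{i\theta}\over1+\zeta_Ne^{i\theta}M}\,B\Big).
\]
The first factor tends to $e^{-\vartheta^2/2}$. The logarithm of the second is its linear term in $\epsilon$, up to $O(r'\epsilon^2)$, and this term is evaluated by (\ref{szego}). Dividing by the same expression with $B=0$, we find
\begin{equation}\label{ratio}
{e_N(M_P)\over e_N(M)}\to e^{\pm\Sigma(P)},\qquad\Sigma(P)=\av_u{\zeta_0B_0(u)\over1+\zeta_0K_0(u)} .
\end{equation}

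The argument applies along any sequence of angles $(y_1,y_2)$, so the convergence is uniform in them. As $e_N(M)>0$, the ratio of averages in (\ref{exact}) has the same limit. Appendix B bounds that ratio by $C(1+|P|^2)$ uniformly in $N$, so the Fourier series converges as a distribution. The prefactor $\cE^{\kappa/N}$ tends to 1, with all derivatives, on compact sets away from the origin. Thus $G$ converges there to the distribution with coefficients $c(\pm\lambda)e^{\pm\Sigma(P)}$.

\subsection{Left-right factorization}

It remains to show that $e^\Sigma=f(\nu)f(\bar\nu)$. By the form of $B_0$, the numbers $\Sigma(P)$ are the Fourier coefficients of a product of two factors. One is the distribution with coefficients $\ell(P)$. The other is the smooth function $\av_u[\zeta_0K_0(u+z)/(1+\zeta_0K_0(u))]$, which equals $\lambda$ at $z=0$. Hence
\begin{equation}\label{Sasym}
\Sigma(P)=\lambda\log|P|^2+o(1),\qquad P\to\infty .
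\end{equation}
Shift $u$ and absorb the constant in (\ref{K0}) into the fugacity. Away from $z=0$ the product is then
\begin{equation}\label{bubble}
-{1\over\pi}\av_u\Big[n_F(u)\,|S_u(z)|^2\Big],\qquad S_u(z)=e^{2\pi ibz}{E(u+z)\over E(u)E(z)},\qquad u=a+i\beta b .
\end{equation}

The function $S_u$ is the propagator of a chiral fermion with twisted boundary conditions. It obeys $S_u(z+1)=e^{2\pi ib}S_u(z)$ and $S_u(z+i\beta)=e^{-2\pi ia}S_u(z)$, and has a pole of unit residue at $z=0$. These properties give Kronecker's expansion
\begin{equation}
S_u(z)=-2\pi i\sum_{\nu\in b+\bZ}{e^{2\pi i\nu z}\over1-e^{2\pi ia}q^\nu},\qquad0<s<\beta .
\end{equation}
Insert this in (\ref{bubble}). With $Y=e^{2\pi ia}q^\nu$ and $\bar Y=e^{-2\pi ia}q^{\bar\nu}$, we have
\[
{1\over(1-Y)(1-\bar Y)}={1\over2(1-e^{-\beta\omega})}\left({1+Y\over1-Y}+{1+\bar Y\over1-\bar Y}\right).
\]
As $n_F$ is even in $a$, only the real parts of the two terms survive the integral over $a$. These real parts are the kernel of (\ref{xi}), at $\nu$ and at $\bar\nu$. The integral over $b$ and the sum over $\nu$ combine into $\int d\omega/4\pi$. The $J$-th mode of (\ref{bubble}) is therefore
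\begin{equation}
\int{d\omega\over2\pi}\,{e^{-\omega s}\over1-e^{-\beta\omega}}\,(-\pi)\big[\xi(\nu)+\xi(\bar\nu)\big].
\end{equation}

By (\ref{Mats}), this is also the Matsubara sum of $\log f(\nu)+\log f(\bar\nu)$. That function therefore differs from $\Sigma(P)$ by a polynomial in $n$, and (\ref{fasym}) and (\ref{Sasym}) show that the polynomial is zero. This establishes (\ref{main}).

The two retarded functions in (\ref{intro}) are reciprocal up to a constant. This is the relation expected between the two quantizations of a single bulk scalar \cite{KW}. Here it is derived in the CFT, at every temperature.

\subsection{Global AdS and BTZ limits}

Let $h_\pm=(1\pm\lambda)/2$. In both limits below, the primitive of $\xi-\lambda\sgn$ is uniformly bounded in the variable that is held fixed. After an integration by parts the limit can therefore be taken inside (\ref{fdef}).

As $\beta\to\infty$, the first product in (\ref{Eprod}) gives
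\begin{equation}\label{lowT}
\cE(a,\nu)={1+o(1)\over4\pi^2}\,e^{2\pi\beta\nu(1-\nu)},
\end{equation}
uniformly for real $a$ and for $\Re\nu$ in compact subsets of $(0,1)$. So $n_F$ becomes the indicator function of $h_-<\nu<h_+$ modulo 1, and $\xi$ becomes $\sgn\nu$ times this indicator. Then
\[
f(\nu)^2\to(4\pi)^{2\lambda}{\Gamma(h_+-\nu)\Gamma(h_++\nu)\over\Gamma(h_--\nu)\Gamma(h_-+\nu)}.
\]
Using the reflection formula and $\nu-\bar\nu\in\bZ$, we obtain
\begin{equation}
f(\nu)f(\bar\nu)\to(4\pi)^{2\lambda}{\Gamma(h_+-\nu)\,\Gamma(h_++\bar\nu)\over\Gamma(h_--\nu)\,\Gamma(h_-+\bar\nu)} .
\end{equation}
This gives the propagator of a scalar of dimension $1\pm\lambda$ in global $AdS_3$.

As $\beta\to0$, the second product in (\ref{Eprod}) gives $\beta\log\cE(a,\nu)\to2\pi a(1-a)$, uniformly for real $\nu$ and for $a$ in compact subsets of $(0,1)$. Now $n_F$ becomes the indicator function of $h_-<a<h_+$, and
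\begin{equation}\label{zetahigh}
\beta\log\zeta\to-2\pi h_+h_-=-{\pi\over2}(1-\lambda^2).
\end{equation}
At fixed $\beta\nu$, the integral (\ref{xi}) tends to $\frac2\pi\arctan\big(\tan\frac{\pi\lambda}2\tanh\pi\beta\nu\big)$. This is $-2/\pi$ times the phase of $\Gamma(h_+-i\beta\nu)/\Gamma(h_--i\beta\nu)$. The ratio has no zeros or poles in the upper half plane and grows as $(-i\beta\nu)^\lambda$. Hence
\begin{equation}\label{BTZ}
(4\pi T)^{-\lambda}f(\nu)\to{\Gamma(h_+-i\beta\nu)\over\Gamma(h_--i\beta\nu)},\qquad\Im\nu>0,
\end{equation}
and (\ref{intro}) becomes the retarded function of the BTZ black hole \cite{BSS,SS}.

\section{Lorentzian two-point function}

\subsection{Exponential decay}

The Wightman function is obtained by the replacement $s\to s+it$, where any $0<s<\beta$ serves as a regulator. We first check that this continuation commutes with the large $N$ limit.

At finite $N$, unitarity makes $G_J(s)$ the Laplace transform of a positive measure. It is nonnegative and convex in $s$, so its convergence as a distribution implies locally uniform convergence on $(0,\beta)$. Moreover $|G_J(s+it)|\le G_J(s)$. By Vitali's theorem, $G_J(s+it)$ converges uniformly on bounded time intervals to the continuation of the Euclidean limit.

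Let $G_R$ and $G_A$ denote the function (\ref{intro}) in the upper and lower half planes. By (\ref{main}) and (\ref{Mats}), the limit is
\begin{equation}\label{wightman}
G_J(s+it)=\int{d\omega\over2\pi}\,{\rho_J(\omega)\,e^{-\omega(s+it)}\over1-e^{-\beta\omega}},
\end{equation}
with spectral function
\begin{equation}
\rho_J=-i(G_R-G_A)=2\,|c(\pm\lambda)|\,\big|f(\nu)f(\bar\nu)\big|^{\pm1}\sin{\pi\over2}\big[\xi(\nu)+\xi(\bar\nu)\big].
\end{equation}
The spectrum is continuous. A term in the Wightman function that is constant in time would not be visible in $G_R$. No such term is present, because (\ref{main}) was derived for $n=0$ as well.

By section 4.1, both $G_R$ and $G_A$ continue to the strip $|\Im\omega|<4\pi\eta$. They are polynomially bounded in $\omega$ and $J$ on closed substrips, and
\begin{equation}\label{RA}
{G_R\over G_A}=\exp\Big(\mp i\pi\big[\xi(\nu)+\xi(\bar\nu)\big]\Big).
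\end{equation}
At a zero of $1-e^{-\beta\omega}$ we have $q^{\bar\nu}=q^{-\nu}$, so the kernel of (\ref{xi}) takes opposite values at $\nu$ and $\bar\nu$. On the other hand $\cE(a,\bar\nu)=\cE(a,\nu)$ by periodicity. Thus $\xi(\nu)+\xi(\bar\nu)=0$ at every such point in the strip, and the poles of the Bose factor in (\ref{wightman}) cancel. Shifting the contour gives, for every $\gamma<4\pi\eta$,
\begin{equation}\label{decay}
|G_J(s+it)|\le C\,(1+|J|)^C\,e^{-\gamma|t|},
\end{equation}
where $C$ does not depend on $J$ or $t$. Since $\eta>0$, the correlator decays exponentially at every temperature. The bound also gives the decay after smearing with any smooth function of $x$.

Define the rate $\gamma_J$ as the supremum of the $\gamma$ for which $G_J(s+it)=O(e^{-\gamma|t|})$. We have shown that $\gamma_J\geq4\pi\eta$. For upper bounds we use the converse. The Fourier transform in $t$ shows that $\rho_J$ is holomorphic for $|\Im\omega|<\gamma_J$, and $G_A$ is holomorphic and nonzero in the lower half plane. Therefore
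\begin{equation}\label{converse}
\text{the function (\ref{RA}) extends holomorphically to }-\gamma_J<\Im\omega<0 .
\end{equation}

\subsection{The decay rate}

We now locate the zeros in (\ref{eta}). The key fact is that, for real $a$ and $|\Im\nu|\le T/2$, the function $\cE(a,\nu)$ can be negative only when $\Re\nu$ is an integer.

By symmetry it is enough to take $0\le a\le\frac12$ and to work in the rectangle $0\le\Re\nu\le\frac12$, $0\le\Im\nu\le T/2$. The only zero of $\cE$ in the rectangle is $\nu=iaT$, on the left side. So $\arg\cE$ is a bounded harmonic function in the interior. It vanishes on the bottom and on the right side, where $\cE$ is real and nonzero. On the top, (\ref{Ecx}) gives
\[
\cE(a,v+iT/2)=-e^{\pi T/2-2\pi iv}\,\cE(a-\tfrac12,v),
\]
so the argument is $\pi-2\pi v$. On the left side $\cE$ is real, with argument $0$ below the zero and $\pi$ above it. By the maximum principle $0<\arg\cE<\pi$ in the interior, which proves the claim.

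Now take $\nu=\pm iy$ modulo 1, with $0<\beta y\le\frac12$ and $|a|\le\frac12$. Then $\cE$ is negative exactly for $|a|<\beta y$. The second product in (\ref{Eprod}) shows that $(\log E)''<0$ on $(0,1)$. Hence
\begin{equation}\label{concave}
-\zeta\,\cE(a,iy)=\zeta e^{2\pi\beta y^2}E(\beta y-a)E(\beta y+a)\le\Phi(\beta y),\qquad
\Phi(a)\equiv\zeta\,e^{2\pi Ta^2}E(a)^2,
\end{equation}
with equality only at $a=0$. Since $E$ is log-concave and symmetric about $\frac12$, the function $\Phi$ increases from 0 on $[0,\frac12]$.

If $\Phi(\frac12)\le1$, it follows that $\eta\geq T/2$, and so $\gamma_J\geq2\pi T$. If $\Phi(\frac12)>1$, there is a unique $a_*\in(0,\frac12)$ with $\Phi(a_*)=1$, and $\eta=Ta_*$. In this case the bound (\ref{decay}) is sharp:
\begin{equation}\label{rate}
\boxed{\;\gamma_J=4\pi Ta_*<2\pi T,\qquad\zeta\,e^{2\pi Ta_*^2}E(a_*)^2=1\;}
\end{equation}

To show this, let $\nu=j-iy$ with $j\in\bZ$, and let $y$ increase to $\eta$. The only zero of the denominator that approaches the contour in (\ref{xi}) is at $a=0$ modulo 1. Near it,
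\[
1+\zeta\,\cE\simeq A_1(\eta-y)+A_2a^2,\qquad A_1=\beta(\log\Phi)'(a_*)>0,\quad A_2=-(\log E)''(a_*)>0 .
\]
Since $n_F=1-(1+\zeta\cE)^{-1}$ and the kernel at $a=0$ is $\coth\pi\beta\nu$, we obtain
\begin{equation}\label{sing}
\xi(j-iy)\simeq-{\pi\coth\pi\beta(j-i\eta)\over\sqrt{A_1A_2\,(\eta-y)}} .
\end{equation}
For large $j$ the hyperbolic cotangents in $\xi(\nu)$ and $\xi(\nu-J)$ are both close to 1, so the two singular terms do not cancel. The logarithm of (\ref{RA}) thus diverges as $(\eta-y)^{-1/2}$. The logarithm of a nonzero meromorphic function diverges at most logarithmically. So (\ref{RA}) is not meromorphic at this point, and (\ref{converse}) gives $\gamma_J\le4\pi\eta$. This proves (\ref{rate}), and shows that these singularities of $G_R$ are not quasinormal poles.

The condition $\Phi(\frac12)>1$ is easy to meet. Jensen's inequality in (\ref{nF}) gives $\zeta\av_u\cE\geq\lambda/(1-\lambda)$, and $\av_uK_0=1$ in (\ref{K0}) determines $\av_u\cE$. Using $\theta_1(\frac12|i\beta)^2=T\,\theta_4(0|iT)^2$, we find
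\begin{equation}
\Phi(\tfrac12)\ge{\lambda\over1-\lambda}\,\sqrt{2T}\,e^{\pi T/2}\,\theta_4(0|iT)^2 .
\end{equation}
For any $\lambda$ this exceeds 1 at high enough temperature. For $T\geq1$ we have $\theta_4(0|iT)\geq1-2e^{-\pi}>0.91$, so the right side exceeds $5\lambda/(1-\lambda)$. Thus (\ref{rate}) holds at and above the self-dual temperature $T=1$ whenever $\lambda\geq1/6$. Wherever it holds, $\phi$ relaxes strictly more slowly than at the BTZ rate $2\pi T(1+\lambda)$.

\subsection{High and low temperature}

As $\beta\to0$, equations (\ref{Eprod}) and (\ref{zetahigh}) give $\beta\log\Phi(a)\to2\pi\big(a-\frac14(1-\lambda^2)\big)$ for $0<a\le\frac12$. Therefore $a_*\to\frac14(1-\lambda^2)$, and
\begin{equation}
\gamma_J/T\to\pi(1-\lambda^2),\qquad T\to\infty .
\end{equation}
There is no conflict with (\ref{BTZ}). That limit holds in the upper half plane and describes times of order $\beta$, whereas $\gamma_J$ describes $t\to\infty$ at fixed $\beta$. The two limits do not commute.

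As $\beta\to\infty$, define $\nu_F\in(0,\frac12)$ by $\zeta e^{2\pi\beta\nu_F(1-\nu_F)}=4\pi^2$. By (\ref{lowT}) and (\ref{nF}), $\nu_F\to h_-$. Moreover
\begin{equation}\label{edge}
\zeta\,\cE(a,\nu_F+\sigma/\beta)\to e^{2\pi\lambda\sigma},
\end{equation}
uniformly for real $a$ and bounded complex $\sigma$. Suppose $\beta|\Im\nu|$ stays bounded while the distance of $\Re\nu$ from $\pm\nu_F+\bZ$ becomes large compared with $1/\beta$. Then (\ref{Eprod}) shows that $|\zeta\cE|$ is either very small or very large, so $1+\zeta\cE\neq0$. The nearest zeros are thus those of (\ref{edge}), at $\sigma=\pm i/2\lambda$. Hence $\beta\eta\to1/2\lambda$ and $\liminf\gamma_J/T\geq2\pi/\lambda$.

Suppose that $\gamma_J/T$ stayed above $2\pi/\lambda$ by a fixed amount along some sequence $T\to0$. Put $\nu=|J|+\nu_F+\sigma/\beta$. By (\ref{converse}), the function (\ref{RA}) would be holomorphic in a fixed small disc around $\sigma=-i/2\lambda$. The boundary of the disc is joined to the real axis through a region in which $1+\zeta\cE\ne0$, so the integral (\ref{xi}) is valid on it. The kernel in that integral tends to 1 for both $\nu$ and $\bar\nu$. On the boundary, (\ref{RA}) therefore converges uniformly to
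\[
\exp\Big(\mp{2\pi i\over1+e^{-2\pi\lambda\sigma}}\Big).
\]
By the maximum principle this limit would extend holomorphically to the disc. But it has an essential singularity at the center. We conclude that, for each $J$,
\begin{equation}
\gamma_J/T\to2\pi/\lambda,\qquad T\to0 .
\end{equation}

\section{Conclusion}

The screening integral of \cite{CY} can be summed over all primaries, and its 't Hooft limit is the closed expression (\ref{main}). This settles the question raised there. The large $N$ thermal two-point function does decay exponentially, and it does so at every temperature, including those at which a theory of Einstein gravity would be in the thermal AdS phase. The BTZ propagator is recovered at high temperature for times of order $\beta$. The final decay is slower, at a rate asymptotic to $\pi T(1-\lambda^2)$.

The variable $u$ in (\ref{bubble}) is the twist of a fermion around the two cycles of the torus. It is natural to read it as a pair of holonomy eigenvalues, as in the $\lambda\to0$ analysis of \cite{Banerjee}, and to read $n_F$ as their distribution at finite coupling. We have not used this interpretation, and we have not constructed a bulk background that reproduces $f$.

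Two limitations should be stated. When $\Phi(\frac12)\le1$ we have only the lower bound $\gamma_J\geq4\pi\eta\geq2\pi T$ and the low temperature asymptotics, not the exact rate. Our large $N$ analysis also says nothing about times that grow with $N$, at which recurrences must eventually appear. The exact formula (\ref{exact}) is a possible starting point for that regime.

\appendix

\section{Decoupling the extra boson}

We prove (\ref{XG}). Choose integer representatives $l,m\in\bZ^N$ of $L$ and $I$, and consider
\[
\int_0^1\prod_{i\neq j}dt_i\;\det_{i,i'}\Psi_{l_im_{i'}}(t_i),\qquad t_j=z-\sum_{i\neq j}t_i .
\]
Inserting the Fourier series of the $j$-th row gives the sum inside the modulus in (\ref{X}). Expanding the determinant and the theta series instead gives an alternating sum over $S_N\ltimes r'\bZ^N$. We group its terms by the sum of the components of the translation, and separate each momentum vector into its traceless part and its mean. Comparison with (\ref{block}) gives
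\begin{equation}
\sum_{\nu\in\nu_{l_j}+\bZ}e^{2\pi i\nu z}\det F_{LI}(\nu)=E(z)^{-\kappa/N}\sum_{n\in\bZ}q^{N\alpha_n^2/2\kappa}e^{2\pi i\alpha_n(z+Ny_1)}\,\cF_j^{\,l,\,m+nr'e_1}(z),
\end{equation}
where the mean is $\alpha_n=y_2+\frac1N\big[\sum_i(\kappa l_i-m_i)-nr'\big]$.

In the squared modulus, the cross terms carry the phases $e^{2\pi i(n-n')r'y_1}$, and the average over $y_1$ removes them. What remains is a sum over triples $(L,I,n)$. These triples label the pairs $(l,m)$ modulo the equivalences (i) and (ii) of section 2.

The triples that define the same primary are related by (iii). That is, they differ by shifts of $l$ and $m$ by $i$ and $i'$ times $(1,\dots,1)$. The pair $(i,i')$ is defined modulo $(r,r')$, since that shift is already generated by (i) and (ii). Such a shift leaves $C_j|\cF_j|^2$ unchanged and adds $(ir'-i'r)/r$ to the mean. As $r$ and $r'$ are coprime, the mean runs exactly once over a coset of $\frac1r\bZ$. The average over $y_2$ converts this sum into an integral. Every primary is therefore multiplied by the same factor,
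\begin{equation}
|E(z)|^{-2\kappa/N}\,r\int_{-\infty}^\infty d\alpha\;e^{-2\pi\beta N\alpha^2/\kappa-4\pi\alpha s}=r\sqrt{\kappa\over2\beta N}\;\cE(z)^{-\kappa/N}.
\end{equation}
Together with (\ref{CY}), this is (\ref{XG}).

\section{Estimates on Fourier coefficients}

Let $A_\epsilon(P)$ be the Fourier coefficients of $\cE^{-1-\epsilon}/c(\epsilon)$. By (\ref{K}),
\begin{equation}\label{MPsum}
M_P=\sum_dg_d\,A_\epsilon(P-P_d)\,V^{d_2}U^{d_1}.
\end{equation}
Below, constants may depend on $\beta$ and $\lambda$, but not on $P$, on the angles, or on $|\epsilon|\le1/3$ unless stated.

Let $\chi$ be a smooth cutoff supported near the origin and equal to 1 in a neighborhood of it. Since $\cE=|z|^2(1+O(|z|^2))$, we can write $\cE^{-\kappa}=\chi|z|^{-2\kappa}+Y_\epsilon$ with $|Y_\epsilon|\le C|z|^{-2\epsilon}$. For $P\ne0$,
\begin{equation}\label{Aeps}
A_\epsilon(P)=|P|^{2\epsilon}+{1\over c(\epsilon)}\left[\widehat Y_\epsilon(P)-\int_{\mathbb R^2}d^2z\,e^{-2\pi iJx+i\omega_ns}(1-\chi)|z|^{-2\kappa}\right].
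\end{equation}
The last integral is defined by integration by parts, and it decays faster than any power of $P$. The bracket is uniformly bounded, is continuous in $\epsilon$, and tends to zero at large $P$. For $P=0$ we use instead that $\int\chi|z|^{-2\kappa}-c(\epsilon)$ is regular at $\epsilon=0$. Since $1/c(\epsilon)=O(\epsilon)$, we obtain
\begin{equation}\label{Abound}
\big|A_\epsilon(P)-(1+|P|^2)^\epsilon\big|\le C|\epsilon| .
\end{equation}

It also follows that $\ell(P)=\lim_{\epsilon\to0}(A_\epsilon(P)-1)/\epsilon$ exists, and that $\ell(P)=\log|P|^2+o(1)$ at large $P$. By (\ref{Abound}) the difference quotient is bounded by $C(1+|P|)$. Away from the origin, the distribution it defines is $\cE^{-\kappa}/(\epsilon\,c(\epsilon))$, which tends to $-1/(\pi\cE)$. The Gaussian decay of $g_d$ in (\ref{MPsum}) now gives the statements about $B$ used in section 4.2.

At fixed $\epsilon$, the leading singularity of $Y_\epsilon$ is homogeneous of degree $-2\epsilon$. So $A_\epsilon(P)=|P|^{2\epsilon}(1+O(|P|^{-2}))$, and hence
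\begin{equation}\label{largeP}
M_P=|P|^{2\epsilon}\big(M+O(1/|P|)\big),\qquad P\to\infty .
\end{equation}

Finally we prove the bound that is uniform in $N$. Put $\varrho=\max\big(1,(1+|P|^2)^\epsilon\big)$. The ratio of $1+|P-P_d|^2$ to $1+|P|^2$ and its inverse are both at most $2(1+|P_d|^2)$. So (\ref{MPsum}) and (\ref{Abound}) give
\[
\big\|M_P-(1+|P|^2)^\epsilon M\big\|\le C|\epsilon|\varrho .
\]
Apply Hadamard's inequality to each principal minor of $M_P$ in the eigenbasis of $M$. The result is
\begin{equation}
|e_N(M_P)|\le\varrho^N\,e_N(M+C|\epsilon|)\le C'\,(1+|P|^2)\,e_N(M)
\end{equation}
for large $N$. In the last step we used $N|\epsilon|<1$, and the argument leading to (\ref{ratio}) with $B$ a multiple of the identity.

\end{document}
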